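\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}{\mathfrak}
\newcommand{\Compact}{\mathfrak{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\re}{Re}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
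\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The reduced $C^*$-algebra of a real reductive group via extension of intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clare, Crisp and Higson described the reduced $C^*$-algebra of a real reductive group as a direct sum of fixed-point algebras. Their proof rests on Harish-Chandra's completeness theorem and Langlands' disjointness theorem. We shall give a short proof that uses neither, and that yields both as by-products. The method is to extend an intertwiner between unitary principal series representations to their formal neighbourhoods, where only generic parameters matter. No characters, wave packets or Plancherel theory are involved. We shall also derive the structure of the parabolic induction bimodule and the existence of its secondary inner product.
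\end{abstract}

\section{Introduction}

The reduced $C^*$-algebra of an abelian group is identified by the Fourier transform with the algebra of $C_0$-functions on the dual group. For a real reductive group $G$ the place of the characters is taken by the unitary principal series, induced from square-integrable representations $\sigma$ on parabolic subgroups $P=MAN$, and the corresponding statement is an isomorphism
\begin{equation}\label{eq-intro}
C^*_r(G)\stackrel{\cong}{\longrightarrow}\bigoplus_{[P,\sigma]}C_0\bigl(\widehat A,\Compact(\Ind_P^GH_\sigma)\bigr)^{W_\sigma}.
\end{equation}
This is the structure theorem of Clare, Crisp and Higson \cite[Theorem 6.8]{CCH}, which goes back to an announcement of Wassermann \cite{Was}. From it they obtain the structure of the bimodule $C^*_r(G/N)$, and the secondary inner product that defines parabolic restriction. Our purpose is to prove these results, in the same generality, by much lighter means.

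The difficulty in \eqref{eq-intro} is surjectivity. In \cite{CCH}, on which later accounts such as \cite{CHST} rely, this is reduced to two theorems that together determine all the intertwiners between unitary principal series representations. One is the completeness theorem \cite[Theorem 38.1]{HC76}, which comes at the end of Harish-Chandra's work on Eisenstein integrals, wave packets and the Maass--Selberg relations. The other is Langlands' disjointness theorem \cite{Lan}. (They are Theorems 14.31 and 14.90 in \cite{Kna}.) Bradd, Higson and Yuncken \cite{BHY} have recently given a geometric proof of the principle that underlies injectivity, but we know of no proof of surjectivity that avoids this body of theory.

Our argument runs as follows. We must show that every intertwiner $T$ commutes with every element $b$ of the right-hand side of \eqref{eq-intro}, and we may replace $b$ by a polynomial. At generic complex parameters the principal series representations are irreducible, and the only equivalences among them are the obvious ones. Consequently there is an element $z$ in the center of the enveloping algebra, not identically zero on the series in question, for which $zb$ comes from the group. So $T$ commutes with $zb$. We cannot cancel $z$, because it may vanish at the parameter where $T$ is defined. However $T$ extends to the module obtained by replacing the inducing character $a^\nu$ with all the functions $q(\log a)a^\nu$, $q$ a polynomial. On that module $z$ acts as a constant coefficient differential operator. It is therefore surjective, and it can be cancelled.

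Besides general facts about Harish-Chandra modules and $C^*$-algebras, we shall quote four results. Two are also quoted in \cite{CCH}: the existence of the Knapp--Stein operators, which is needed to state \eqref{eq-intro}, and uniform admissibility, which serves only to show that the map lands in the direct sum. The other two belong to the basic theory of asymptotics of matrix coefficients, as in \cite[Chapter 5]{Wal}. They are Casselman's criteria, and the Langlands quotient theorem, which concerns strictly dominant parameters only. Completeness and disjointness will be consequences, the embedding of tempered representations in the principal series will be proved, and the character identities quoted in \cite{CCH} will not be needed.

Several of the ingredients are known. Proposition~\ref{prop-embedding} and its proof are classical \cite[\S5.2]{Wal}, as is the use of Schur orthogonality in Lemma~\ref{lem-schur}. Lemma~\ref{lem-exact} is the exactness of tempered parabolic restriction, which appears in Yom Din's paper \cite{YD}; the use of an Artin--Rees lemma for such purposes goes back to Casselman. The modules just described are modelled on Bernstein's projective generators for $p$-adic groups \cite{Ber}. For affine Hecke algebras, Delorme and Opdam \cite{DO} deduce completeness and disjointness from a Fourier isomorphism, and Opdam and Solleveld \cite{OS} use formal completions of that isomorphism to compute extensions of tempered modules. We shall go the other way, from an extension property to the isomorphism. That passage, in Sections~\ref{sec-generic} and~\ref{sec-structure}, is what we believe to be new.

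\section{The Principal Series}
\label{sec-series}

As in \cite{CCH}, $G$ will be a self-adjoint subgroup of $\mathrm{GL}(n,\R)$ that is the group of real points of a connected reductive algebraic group. Let $K=G\cap O(n)$, fix an Iwasawa decomposition $G=KA_0N_0$, and let $\Delta$ be the set of simple roots. We shall write a standard parabolic subgroup as $P=LN=MAN$, put $\delta(\ell)=|\det \Ad_\ell|_{\lie n}|$ for $\ell\in L$, and identify $\widehat A$ with $i\lie a^*$.

By a \emph{pair} $(P,\sigma)$ we shall mean a standard parabolic subgroup together with an irreducible square-integrable representation of $M$. Two pairs are \emph{associate} if the corresponding $(L,\sigma)$ are conjugate under $G$, or equivalently under $K$. Given a pair and $\nu\in\lie a_\C^*$, we shall write $x=(P,\sigma,\nu)$ and
\[
\pi_x=\Ind_P^G(\sigma\otimes e^\nu)
\]
(normalized induction). For all $\nu$ this acts on the same Hilbert space $H_\sigma^G=\Ind_{K\cap M}^KH_\sigma$. Denote by $I_\sigma$ the space of $K$-finite vectors, and by $I_x$ or $I_P(\sigma,\nu)$ that space with the $(\lie g,K)$-module structure given by $\pi_x$. We shall call $x$ \emph{unitary} if $\nu\in\widehat A$. Then $\pi_x$ is a unitary representation, and it is weakly contained in $L^2(G)$ because $N$ is amenable and induction preserves weak containment.

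The letter $p$ will always denote the projection onto a finite set of $K$-types. The spaces $pI_\sigma$ are finite-dimensional.

\subsection*{Intertwining Operators}

Let $W_\sigma$ be the stabilizer of the class of $\sigma$ in the finite group $N_K(L)/K\cap L$.

\begin{theorem}\label{thm-KS}
\textup{(Knapp--Stein \cite[\S\S6--8]{KS}.)} Let $Q$ and $Q'$ be parabolic subgroups with Levi factor $L$. The standard intertwining integral
\[
J_{Q'|Q}(\nu)\colon I_Q(\sigma,\nu)\longrightarrow I_{Q'}(\sigma,\nu)
\]
continues meromorphically in $\nu$ on each $K$-type. After multiplication by a scalar meromorphic function it is holomorphic and unitary at all $\nu\in\widehat A$. The resulting operators
\[
U_w(\nu)\colon I_P(\sigma,\nu)\longrightarrow I_P(\sigma,w\nu)\qquad(w\in W_\sigma)
\]
satisfy $U_{w_1}(w_2\nu)U_{w_2}(\nu)=U_{w_1w_2}(\nu)$ up to scalar factors.
\end{theorem}

It follows that associate pairs give the same unitary representations $\pi_x$, up to equivalence, and that $W_\sigma$ acts on operator-valued functions by
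\[
(w\cdot b)(w\nu)=U_w(\nu)\,b(\nu)\,U_w(\nu)^{-1}.
\]

\subsection*{The Fourier Transform}

\begin{definition}
Choose one pair from each associate class, and form the $C^*$-algebraic direct sum
\[
B=\bigoplus_{[P,\sigma]}C_0\bigl(\widehat A,\Compact(H_\sigma^G)\bigr)^{W_\sigma}.
\]
A \emph{parameter} is a triple $x=(P,\sigma,\nu)$ in which $(P,\sigma)$ is one of the chosen pairs.
\end{definition}

The summands are the algebras written $\Compact(\Ind_P^G\mathcal H_\sigma)^{W_\sigma}$ in \cite{CCH}; compare \cite[\S2]{CHST}.

\begin{theorem}\label{thm-uniform}
\textup{(Uniform admissibility \cite{HC66}, \cite[\S7.7]{Wal}.)} Each irreducible representation of $K\cap M$ occurs in only finitely many inequivalent irreducible square-integrable representations of $M$.
\end{theorem}

For a proof that does not use the classification of the discrete series, see \cite{KKOS}.

\begin{lemma}\label{lem-fourier}
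The formula $\pi(f)(x)=\pi_x(f)$ defines a homomorphism of $C^*$-algebras $\pi\colon C^*_r(G)\to B$.
\end{lemma}

\begin{proof}
Invariance under $W_\sigma$ is clear. By density it suffices to treat $f\in C_c^\infty(G)$ with $f=pfp$ for some $p$. By Theorem~\ref{thm-uniform} and Frobenius reciprocity, $pI_\sigma\neq0$ for only finitely many pairs. For $u,v\in pI_\sigma$, the matrix entry $\langle u,\pi_x(f)v\rangle$ is
\[
\int f\bigl(k(k'man)^{-1}\bigr)\,\bigl\langle u(k),\sigma(m)^{-1}v(k')\bigr\rangle\,\delta(a)^{1/2}a^{-\nu}\,dk\,dk'\,dm\,dn\,da .
\]
This is the Fourier transform of a function in $C_c(A)$, so it lies in $C_0(\widehat A)$.
\end{proof}

\section{Tempered Harish-Chandra Modules}
\label{sec-tempered}

A \emph{Harish-Chandra module} is a $(\lie g,K)$-module of finite length. Each $I_x$ is one. We shall use the following general facts, for which see \cite[Chapters 3 and 4]{Wal} and \cite{CM}. A Harish-Chandra module $V$ is admissible and has matrix coefficients, which are analytic functions on $G$. If $V\ne0$, then $V/\lie n_0V$ is finite-dimensional and nonzero. The space
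\[
V_N=(V/\lie nV)\otimes\delta^{-1/2}
\]
is a Harish-Chandra module for $L$, and $V\mapsto V_N$ is left adjoint to $\Ind_P^G$ (Frobenius reciprocity). We shall denote by $V_{N,\nu}$ the generalized $\nu$-weight space of $\lie a$ in $V_N$. It is a Harish-Chandra module for $M$.

\subsection*{Exponents}

\begin{definition}
The \emph{exponents} of $V$ are the weights $\mu$ of $\lie a_0$ in $V_{N_0}$. The module $V$ is \emph{tempered} if every exponent satisfies
\[
\re\mu=\sum_{\alpha\in\Delta}c_\alpha\alpha\quad\text{with all }c_\alpha\ge0 .
\]
The \emph{support} of $\mu$ is then the set of $\alpha$ for which $c_\alpha>0$. The same definitions apply to $M$, whose simple roots form a subset $\Delta_M\subseteq\Delta$.
\end{definition}

Since $V\mapsto V_{N_0}$ is right exact, the exponents of a quotient of $V$ are exponents of $V$, and an extension of tempered modules is tempered.

\begin{theorem}\label{thm-casselman}
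\textup{(Casselman's criteria; see \cite{CM} or \cite[\S\S5.1, 5.5]{Wal}, together with \cite{CHH} for (a).)}
\begin{enumerate}[\rm (a)]
\item The Harish-Chandra module of an irreducible representation of $C^*_r(G)$ is tempered.
\item An irreducible tempered module for $M$, all of whose exponents have support $\Delta_M$, is the module of a square-integrable representation.
\item The product of a $K\cap M$-finite matrix coefficient of a tempered module for $M$ with one of an irreducible square-integrable representation is integrable over $M$.
\end{enumerate}
\end{theorem}

Fix $X_P\in\lie a$ on which the roots in $\Delta\setminus\Delta_M$ all take the value $1$. The roots in $\Delta_M$ vanish on $\lie a$.

\begin{lemma}\label{lem-exponents}
Let $V$ be tempered, and suppose that $V_{N,\nu}\neq0$. Then $\re\nu(X_P)\geq 0$. If $\nu\in\widehat A$, then $V_{N,\nu}$ is tempered, and its exponents are restrictions of exponents of $V$ with support in $\Delta_M$.
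\end{lemma}

\begin{proof}
Since $\lie n_0=\lie n\oplus(\lie n_0\cap\lie m)$, the exponents of $V_{N,\nu}$ are the restrictions to $\lie a_0\cap\lie m$ of those exponents $\mu$ of $V$ for which $\mu|_{\lie a}=\nu$. There is at least one such $\mu$, and for each of them $\re\nu(X_P)=\sum_{\alpha\notin\Delta_M}c_\alpha$.
\end{proof}

\begin{proposition}\label{prop-embedding}
Every irreducible representation of $C^*_r(G)$ is contained in $\pi_x$ for some unitary parameter $x$.
\end{proposition}

\begin{proof}
Let $V$ be its Harish-Chandra module. Choose an exponent $\mu$ with minimal support, and choose $P$ so that this support is $\Delta_M$. Then $\nu=\mu|_{\lie a}$ lies in $\widehat A$, and $V_{N,\nu}\ne0$. By minimality, every exponent of $V_{N,\nu}$ has support $\Delta_M$. So an irreducible quotient of $V_{N,\nu}$, as a module for $L$, has the form $\sigma\otimes e^\nu$ with $\sigma$ square-integrable. Frobenius reciprocity embeds $V$ in $I_P(\sigma,\nu)$, and by Schur's lemma the embedding is a multiple of an isometry. Theorem~\ref{thm-KS} lets us replace $(P,\sigma)$ by the chosen pair in its class.
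\end{proof}

\subsection*{Extension of Morphisms}

\begin{lemma}\label{lem-exact}
If $V'$ is a submodule of a tempered module $V$, and if $\nu\in\widehat A$, then $V'_{N,\nu}\to V_{N,\nu}$ is injective.
\end{lemma}

\begin{proof}
Grade the enveloping algebra of $\lie p$ by the eigenvalues of $\ad X_P$, say $\U=\bigoplus_{k\ge0}\U_k$. Put $V^k=\U_{\ge k}V$, so that $V^1=\lie nV$. The ring $\bigoplus_{k\in\Z}\U_{\ge k}t^k$ is Noetherian, being a polynomial ring in $t^{-1}$ over $\bigoplus \U_kt^k\cong\U$. Since $\lie g=\lie p+\lie k$, the module $V$ is finitely generated over $\U$, and so $\bigoplus V^kt^k$ is finitely generated over this ring. Its submodule $\bigoplus(V^k\cap V')t^k$ is therefore generated in degrees less than some $d\geq1$, which implies that
\[
V^d\cap V'\subseteq\lie nV'.
\]
Hence the kernel of $V'/\lie nV'\to V/\lie nV$ is a subquotient of $V^1/V^d$. Now $V^k/V^{k+1}$ is a quotient of $\U_k\otimes V/\lie nV$. So by Lemma~\ref{lem-exponents}, every eigenvalue of $X_P$ on the kernel of $V'_N\to V_N$ has real part at least $1$. But $\nu(X_P)$ is imaginary.
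\end{proof}

From now on $\sigma$ will also denote the Harish-Chandra module of $\sigma$. Inner products are linear in the second variable.

\begin{lemma}\label{lem-schur}
If $Y'$ is a submodule of a tempered module $Y$ for $M$, then every morphism $S\colon Y'\to\sigma$ extends to $Y$.
\end{lemma}

\begin{proof}
Fix a unit vector $u\in\sigma$, and extend $y\mapsto\langle u,Sy\rangle$ to a $K\cap M$-finite functional $\lambda$ on $Y$. Let $c_y$ be the matrix coefficient $m\mapsto\lambda(m^{-1}y)$, and let $d_\sigma$ be the formal degree. By Theorem~\ref{thm-casselman}(c) the pairing
\[
(v,y)\longmapsto d_\sigma\int_M\langle v,\sigma(m)u\rangle\,c_y(m)\,dm\qquad(v\in\sigma,\ y\in Y)
\]
is defined. It is $K\cap M$-invariant. It is also $\lie m$-invariant, since the left derivatives of the integrand are again integrable, and so have integral zero. As $\sigma$ is admissible, the pairing has the form $\langle v,\widetilde Sy\rangle$ for a morphism $\widetilde S\colon Y\to\sigma$. If $y\in Y'$, then $c_y(m)=\langle\sigma(m)u,Sy\rangle$, and Schur orthogonality gives $\widetilde Sy=Sy$.
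\end{proof}

\begin{definition}
Let $x=(P,\sigma,\nu)$ be unitary. Denote by $\E_\nu$ the space of functions $a\mapsto q(\log a)a^\nu$ on $A$, where $q$ is a polynomial, with $A$ acting by translation. The \emph{formal neighbourhood} of $I_x$ is the $(\lie g,K)$-module
\[
\I_x=\Ind_P^G(\sigma\otimes\E_\nu).
\]
\end{definition}

By this we mean the union of the Harish-Chandra modules $\I_x^{(k)}$ obtained by requiring that $\deg q\le k$. We have $\I_x^{(0)}=I_x$, which is tempered by Theorem~\ref{thm-casselman}(a). Each $\I_x^{(k)}$ is an iterated extension of copies of $I_x$, so it is tempered too.

\begin{proposition}\label{prop-extension}
If $x$ and $y$ are unitary, then every morphism $T\colon I_x\to I_y$ extends to a morphism $\widetilde T\colon\I_x\to\I_y$.
\end{proposition}

\begin{proof}
Write $y=(P,\sigma,\nu)$. For any Harish-Chandra module $V$ there are natural isomorphisms
\[
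\Hom_{\lie g,K}(V,\I_y)\cong\Hom_{\lie l,K\cap L}(V_N,\sigma\otimes\E_\nu)\cong\Hom_{\lie m,K\cap M}(V_{N,\nu},\sigma).
\]
The second is evaluation at $1\in A$; its inverse sends $S$ to the map $v\mapsto[a\mapsto S(av)]$. So by Lemmas~\ref{lem-exponents}, \ref{lem-exact} and~\ref{lem-schur}, a morphism into $\I_y$ from a submodule of a tempered module $V$ always extends to $V$. Apply this successively to $V=\I_x^{(1)},\I_x^{(2)},\dots$.
\end{proof}

\section{Generic Parameters}
\label{sec-generic}

\begin{theorem}\label{thm-langlands}
\textup{(Langlands quotients \cite{Lan}, \cite[\S\S5.3--5.4]{Wal}.)} Let $Q$ be a parabolic subgroup with Levi factor $L$ and opposite $\overline Q$. If $\re\nu$ is strictly dominant for $Q$, then the image of $J_{\overline Q|Q}(\nu)$ is irreducible, and its equivalence class determines $(Q,\sigma,\nu)$ up to conjugacy under $K$.
\end{theorem}

\begin{definition}
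A parameter $x=(P,\sigma,\nu)$ is \emph{generic} if $\re\nu$ is orthogonal to no root of $\lie a$ in $\lie g$, and if all the operators $J_{Q'|Q}$ and $U_w$ are holomorphic and invertible at $\nu$ on every $K$-type.
\end{definition}

By Theorem~\ref{thm-KS} none of the countably many determinants involved is identically zero, so almost every $\nu\in\lie a^*_\C$ is generic. If $x$ is generic, then $\re\nu$ is strictly dominant for some $Q$, and $I_x$ is isomorphic to the image of $J_{\overline Q|Q}(\nu)$. Theorem~\ref{thm-langlands} therefore gives:

\begin{lemma}\label{lem-generic}
If $x=(P,\sigma,\nu)$ is generic, then $I_x$ is irreducible. If the parameter $y$ is also generic and $I_y\cong I_x$, then $y=(P,\sigma,w\nu)$ for some $w\in W_\sigma$. \qed
\end{lemma}

\subsection*{Invariant Polynomials}

Fix $p$, and let $R$ be the convolution algebra of distributions $r$ on $G$ that are supported in $K$ and satisfy $r=prp$. It acts naturally on $pV$ for every $(\lie g,K)$-module $V$. If $V$ is irreducible and $pV\ne0$, then $pV$ is a simple $R$-module that determines $V$ up to isomorphism. See \cite[Chapter I]{KV} and \cite[\S3.5]{Wal}.

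An element of $\lie g$ acts on $I_\sigma$ by an operator that is an affine function of $\nu$. So the formula $\pi(r)(\nu)=\pi_{(P,\sigma,\nu)}(r)$ defines a homomorphism from $R$ into the algebra of matrix-valued polynomials
\[
\M_\sigma=\End(pI_\sigma)\otimes\C[\lie a_\C^*].
\]
We shall call $b\in\M_\sigma$ \emph{invariant} if it is fixed by $W_\sigma$.

\begin{lemma}\label{lem-interpolation}
A $W_\sigma$-fixed function $b\colon\widehat A\to\End(pI_\sigma)$ agrees on any given finite set with an invariant element of $\M_\sigma$.
\end{lemma}

\begin{proof}
We may assume that $pI_\sigma\neq0$. The linear equations
\[
U\,\pi(r)(\nu)=\pi(r)(w\nu)\,U\qquad(r\in R)
\]
have polynomial coefficients and the nonzero meromorphic solution $U_w$. So they have a nonzero rational solution. By Schur's lemma the two are proportional at generic $\nu$, and hence $\Ad U_w(\nu)$ is a rational function of $\nu$. It is holomorphic near $\widehat A$, so there is a polynomial $q$, with no zeros on $\widehat A$, such that $q\Ad U_w$ is a polynomial for every $w$. Enlarge the finite set to be $W_\sigma$-stable, choose $c\in\M_\sigma$ with $qc=b$ on it, and average $qc$ over $W_\sigma$.
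\end{proof}

Let $Z$ be the center of the enveloping algebra of $\lie g_\C$. An element $z\in Z$ acts on $I_P(\sigma,\nu)$ by a scalar $z(\nu)$, and $zp\in R$. By Harish-Chandra's description of $Z$ as an algebra of Weyl group invariants, the homomorphism
\[
Z\longrightarrow\C[\lie a^*_\C]
\]
so obtained makes $\C[\lie a_\C^*]$ a finitely generated $Z$-module. We shall denote its kernel, which is a prime ideal, by $\lie j_\sigma$.

\begin{proposition}\label{prop-denominator}
Suppose given finitely many of the chosen pairs, all having the same ideal $\lie j_\sigma=\lie j$, and let $\M=\bigoplus\M_\sigma$. If $b\in\M$ is invariant, then $zb=\pi(r)$ for some $z\in Z\setminus\lie j$ and some $r\in R$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the irreducible variety with coordinate ring $Z/\lie j$, and $F$ its function field. The infinitesimal character is a map
\[
\chi\colon\bigsqcup\lie a^*_\C\longrightarrow\Omega
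\]
that is finite and surjective on each component. Over a nonempty Zariski-open set $\Omega'$ it is thus a finite covering of manifolds.

We must show that $b$ lies in the $F$-span of $\pi(R)$ in $\M\otimes_{Z/\lie j}F$. The latter is a direct sum of matrix algebras over finite extensions of $F$. Its trace form is nondegenerate, so every $F$-linear functional on it is a multiple of one given on $\M$ by
\[
\phi(m)\colon\omega\longmapsto\sum_{\chi(x)=\omega}\Trace\bigl(m(x)c(x)\bigr)\qquad(\omega\in\Omega'),
\]
with $c\in\M$. Suppose that $\phi$ vanishes on $\pi(R)$. We shall show that $\phi(b)=0$.

For almost every $\omega\in\Omega'$ the finite set $\chi^{-1}(\omega)$ consists of generic parameters. Select one of its points from each $W_\sigma$-orbit that meets it. By Lemma~\ref{lem-generic} the corresponding $R$-modules $pI_x$, when nonzero, are simple and pairwise inequivalent. The Jacobson density theorem gives $r\in R$ with $\pi(r)=b$ at the selected points, and hence, by invariance, on all of $\chi^{-1}(\omega)$. So $\phi(b)(\omega)=\phi(\pi(r))(\omega)=0$ for almost every $\omega$, as required.
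\end{proof}

\section{Structure of the Reduced C*-Algebra}
\label{sec-structure}

Let $x=(P,\sigma,\nu)$ be unitary. The algebra $\C[\lie a^*_\C]=S(\lie a_\C)$ acts on $\E_\nu$ by constant coefficient differential operators, and restriction of functions to $K$ identifies $\I_x$ with $I_\sigma\otimes\E_\nu$. So $\M_\sigma$ acts on $p\I_x$, and on the subspace $pI_x$ an element $b$ acts as $b(x)$.

\begin{lemma}\label{lem-surjective}
Each $r\in R$ acts on $p\I_x$ as the element $\pi(r)\in\M_\sigma$. An element $z\in Z$ acts on $\I_x$ as zero if $z\in\lie j_\sigma$, and surjectively otherwise.
\end{lemma}

\begin{proof}
The formula for the action of $\lie g$ on $\I_x$ is the formula for its action on $I_x$, with each scalar $\nu(X)$, $X\in\lie a$, replaced by the action of $X$ on $\E_\nu$. This proves the first statement, and shows that $z$ acts through its image in $\C[\lie a_\C^*]$. The linear dual of $\E_\nu$ is the ring of formal power series at $\nu$. Multiplication by a nonzero polynomial is injective on that ring, so the polynomial acts surjectively on $\E_\nu$.
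\end{proof}

\begin{proposition}\label{prop-key}
Let $x$ and $y$ be unitary parameters, and let $T$ be a bounded intertwiner from $\pi_x$ to $\pi_y$. Then $Tb(x)=b(y)T$ for every $b\in B$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ belong to the pairs $(P,\sigma)$ and $(P',\sigma')$, which may be equal, and assume that $T\neq0$. Extend $T\colon I_x\to I_y$ to $\widetilde T\colon\I_x\to\I_y$ using Proposition~\ref{prop-extension}.

If $z\in\lie j_{\sigma'}$, then $\widetilde Tz=z\widetilde T=0$. So $z$ is not surjective on $\I_x$, and therefore $z\in\lie j_\sigma$. The same argument applies to $T^*$, and thus $\lie j_\sigma=\lie j_{\sigma'}$.

It suffices to prove the identity with $pbp$ in place of $b$, for every $p$. By Lemma~\ref{lem-interpolation} we may then replace $b$ by an invariant polynomial on the one or two series concerned. Proposition~\ref{prop-denominator} gives $z\notin\lie j_\sigma$ and $r\in R$ with $zb=\pi(r)$. As operators from $p\I_x$ to $p\I_y$,
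\[
\widetilde T\,b\,z=\widetilde T\,r=r\,\widetilde T=b\,z\,\widetilde T=b\,\widetilde T\,z .
\]
Since $z$ is surjective on $p\I_x$, it follows that $\widetilde Tb=b\widetilde T$. Now restrict to $pI_x$.
\end{proof}

Recall the Stone--Weierstrass theorem for liminal $C^*$-algebras \cite[\S11.1]{Dix}: a $C^*$-subalgebra is the whole algebra if, on restriction to it, irreducible representations remain irreducible and inequivalent ones remain inequivalent.

\begin{theorem}\label{thm-main}
For every real reductive group $G$, the Fourier transform
\[
\pi\colon C^*_r(G)\longrightarrow\bigoplus_{[P,\sigma]}C_0\bigl(\widehat A,\Compact(H_\sigma^G)\bigr)^{W_\sigma}
\]
is an isomorphism of $C^*$-algebras.
\end{theorem}

\begin{proof}
It is injective by Proposition~\ref{prop-embedding}. Every irreducible representation of $B$ is a subrepresentation of evaluation at some unitary parameter \cite[2.10.2]{Dix}, and in particular $B$ is liminal. A $C^*_r(G)$-intertwiner between two such subrepresentations extends by zero to an intertwiner from $\pi_x$ to $\pi_y$. By Proposition~\ref{prop-key} it is therefore a $B$-intertwiner. So the Stone--Weierstrass theorem applies to the image of $\pi$.
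\end{proof}

\begin{remark}
The two theorems that we have avoided follow at once from Proposition~\ref{prop-key}. If $y$ is not in the $W_\sigma$-orbit of $x$, then for each $p$ there is some $b\in B$ with $b(x)=p$ and $b(y)=0$, so $T=0$. This is disjointness. If $y=x$, then $b(x)$ may be any compact operator that commutes with the $U_w(\nu)$ for which $w\nu=\nu$. By the double commutant theorem $T$ is a linear combination of these $U_w(\nu)$. This is completeness.
\end{remark}

\section{The Induction Bimodule and its Adjoint}

It remains to derive the results of \cite[Theorem 7.5 and \S8]{CCH} on the bimodule introduced in \cite{Cla}. Fix a standard parabolic subgroup $P=LN$. The Hilbert $C^*_r(L)$-module $C^*_r(G/N)$ is the completion of $C_c^\infty(G/N)$ for the right action and inner product
\[
(f\cdot\ell)(g)=\delta(\ell)^{-1/2}f(g\ell^{-1}),\qquad
\langle h,f\rangle(\ell)=\delta(\ell)^{1/2}\int_{G/N}\overline{h(g)}f(g\ell)\,dg .
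\]
The group $G$ acts by left translation. We shall normalize measures so that $dg=\delta(\ell)\,dk\,d\ell$ for $g=k\ell N$.

If $\tau$ is a unitary representation of $L$, then $f$ determines an operator
\[
\widehat f(\tau)\colon H_\tau\to\Ind_P^GH_\tau,\qquad
\bigl(\widehat f(\tau)v\bigr)(g)=\int_Lf(g\ell)\,\delta(\ell)^{1/2}\tau(\ell)v\,d\ell .
\]
The vectors $\widehat f(\tau)v$ are the usual generators of the induced representation, and they span a dense subspace. Changes of variable show that $f\mapsto\widehat f(\tau)$ respects the actions of $G$ and $L$, and that
\begin{equation}\label{eq-inner}
\widehat h(\tau)^*\widehat f(\tau)=\tau(\langle h,f\rangle).
\end{equation}

Now let $(Q,\sigma)$ be a pair for $L$, and let $\tau=\Ind_Q^L(\sigma\otimes e^\nu)$ act on $H^L_\sigma$. Then $(QN,\sigma)$ is a pair for $G$, and induction in stages identifies $\Ind_P^G\tau$ with $\pi_{(QN,\sigma,\nu)}$, acting on $H_\sigma^G=\Ind_{K\cap L}^KH^L_\sigma$. We shall write $W_\sigma(L)$ and $W_\sigma(G)$ for the groups attached to the two pairs. The Knapp--Stein operators for $L$ act on $H_\sigma^L$, and hence pointwise on $H^G_\sigma$.

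\begin{theorem}\label{thm-module}
The map $f\mapsto\widehat f$ extends to an isomorphism of $C^*_r(G)$-$C^*_r(L)$-bimodules
\[
C^*_r(G/N)\stackrel\cong\longrightarrow\bigoplus_{[Q,\sigma]}C_0\bigl(\widehat A_Q,\Compact(H^L_\sigma,H^G_\sigma)\bigr)^{W_\sigma(L)},
\]
where the sum is over the associate classes for $L$. It is unitary for the inner product $\langle S,S'\rangle=S^*S'$ on the right.
\end{theorem}

\begin{proof}
Call the right-hand side $\F$. By Theorem~\ref{thm-main} for $L$, it is a Hilbert $C^*_r(L)$-module. The function $\widehat f$ is equivariant. It is norm-continuous in $\nu$ because $\tau(\ell)$ is, uniformly for $\ell$ in compact sets. So \eqref{eq-inner} shows that $\widehat f\in\F$, and that our map is an isometry onto a closed submodule $\F_0$.

The closed span $D$ of $\F_0\F_0^*$ is a $C^*$-algebra of operator-valued functions, and $D\F\subseteq\F_0$ because $\F_0^*\F\subseteq C^*_r(L)$. Since the vectors $\widehat f(\tau)v$ have dense span, an increasing approximate unit $(e_i)$ for $D$ converges strongly to $1$ at each parameter. For $S\in\F$, the pointwise norms of $S^*(1-e_i)S$ are thus $C_0$-functions that decrease to zero. By Dini's theorem they do so uniformly. Hence $S=\lim e_iS$ lies in $\F_0$.
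\end{proof}

The \emph{adjoint bimodule} $C^*_r(G/N)^*$ is the conjugate space, with the actions $b\cdot\overline S\cdot a=\overline{a^*Sb^*}$. Following \cite[\S8]{CCH}, and writing $S_\sigma$ for the components of $S\in\F$, put
\begin{equation}\label{eq-secondary}
\bigl\langle\overline S,\overline{S'}\bigr\rangle=\sum_{[Q,\sigma]}\Av_{W_\sigma(G)}\bigl(S_\sigma S_\sigma'^{\,*}\bigr).
\end{equation}
Here $\Av$ denotes the average over the group. Each term is regarded as an element of $C^*_r(G)$ by means of Theorem~\ref{thm-main}, with $(QN,\sigma)$ chosen to represent its class.

\begin{theorem}
The formula \eqref{eq-secondary} makes $C^*_r(G/N)^*$ a Hilbert $C^*_r(G)$-module on which $C^*_r(L)$ acts by adjointable operators. Its norm is equivalent to that of $C^*_r(G/N)$.
\end{theorem}

\begin{proof}
Let $m$ be the order of the Weyl group of $A_0$ in $G$. Any conjugation between standard Levi subgroups is effected by an element of that group, up to an inner automorphism of the Levi subgroup. So $|W_\sigma(G)|\le m$, and at most $m$ terms of \eqref{eq-secondary} lie in any one summand of $C^*_r(G)$. The sum therefore converges. When $S'=S$ each term is an average of positive elements of norm $\|S_\sigma\|^2$, and so $\langle\overline S,\overline S\rangle\geq0$ and
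\[
m^{-1}\|S\|^2\le\bigl\|\langle\overline S,\overline S\rangle\bigr\|\le m\|S\|^2 .
\]
This gives definiteness, completeness and the equivalence of norms. The form is Hermitian, and it is $C^*_r(G)$-linear because Fourier transforms are fixed by $W_\sigma(G)$. Finally, for $b\in C^*_r(L)$ the identity $(Sb^*)S'^*=S(S'b)^*$ shows that $b^*$ acts as the adjoint of $b$.
\end{proof}

Tensor product with this correspondence is the parabolic restriction functor of \cite{CCH}.

\end{document}
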